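\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ass}[thm]{Assumption}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ic}{\mathcal{I}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\rmD}{\mathrm{D}}
\renewcommand{\epsilon}{\varepsilon}
\numberwithin{equation}{section}

\title{An elementary proof of the large deviations criterion\\ for random bifurcations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Blessing, Blumenthal, Breden and Engel showed that the onset of positive finite-time Lyapunov exponents in a stochastic flow is detected by the large deviations rate function, whose value at zero changes from infinite to finite. We give a short proof of their theorem, based on conservation of total volume and on It\^o's formula for two explicit test functions. It uses no large deviations principle and no continuity of laws on path space. The proof also identifies the systems concerned: under the hypotheses of the theorem, the rate function is infinite at zero exactly when the state space is the real line and the drift is strictly decreasing.
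\end{abstract}

\section{Introduction}

Noise can remove a bifurcation from the long-time dynamics of a differential equation and still leave a trace of it at finite times. The standard illustration is the equation
\begin{equation}\label{eq:pitchfork}
\rmd X_t=(\alpha X_t-X_t^3)\,\rmd t+\sigma\,\rmd W_t\,,\qquad \sigma>0\,,
\end{equation}
with stochastic flow $\varphi^t$. Its asymptotic Lyapunov exponent is negative for every $\alpha$ \cite{CF}. The \emph{finite-time Lyapunov exponents} (FTLE) $\lambda_t=\frac1t\log(\varphi^t)'(X_0)$, on the other hand, are almost surely negative for $\alpha<0$, and are positive with positive probability for $\alpha>0$ \cite{CDLR}.

Blessing, Blumenthal, Breden and Engel \cite{BBBE} related this phenomenon to the large deviations rate function $\Ic_\alpha$ of the FTLE. Their main theorem \cite[Theorem 3.3]{BBBE}, restated below as Theorem~\ref{thm:main}, says that such a transition takes place where $\Ic_\alpha(0)$ passes from $\infty$ to a finite value. It is formulated for flows on a compact manifold driven by infinitesimal isometries, and for flows on $\R^d$ driven by additive noise.

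\subsubsection*{Summary of this paper}

We prove this theorem in both settings by deciding directly when $\Ic_\alpha(0)$ is infinite (Proposition~\ref{prop:dichotomy}). The argument has three parts.
\begin{itemize}
\item[(a)] A diffeomorphism of a compact manifold preserves the total volume. By Jensen's inequality, the moment Lyapunov exponent of order $p$ is then nonnegative for $|p|\ge d$. So in the compact setting $\Ic_\alpha(0)$ is always finite, and the FTLE are never all negative.
\item[(b)] With additive noise, tangent directions turn at a locally bounded speed. The controllability hypothesis of \cite{BBBE} therefore forces $d=1$.
\item[(c)] On the line, a squared parabola is a subsolution which shows that $\Ic_\alpha(0)<\infty$ unless the drift is strictly decreasing. If it is strictly decreasing, a row of small parabolic arches yields a supersolution which shows that $\Ic_\alpha(0)=\infty$.
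\end{itemize}
No hypothesis is added in (a) or (b). They show that the content of the theorem, as stated, is one-dimensional. Remark~\ref{rmk:higher} explains why the usual weaker forms of controllability would not change this.

\subsection*{Previous work}

\noindent{\bf Large deviations. } Moment Lyapunov exponents and their Legendre transforms are studied in \cite{AK,BS} for compact state spaces and in \cite{FS,BBBE,Bax} for noncompact ones. We need this theory only to know that the quantities in the theorem are defined.

The proof in \cite{BBBE}, which is the only earlier one we know, first establishes weak-$*$ continuity of the law of the projective process on path space. From this it derives a uniform lower bound for the probability of a tube of paths, iterates the bound by the Markov property, and concludes with the large deviations principle. None of these steps is needed here. We do keep the underlying idea that a trajectory can remain in an expanding region at an exponential cost. We also prove in full that negative FTLE imply $\Ic_\alpha(0)=\infty$, which \cite{BBBE} treats as evident. For $\Ic_\alpha$ defined as a Legendre transform, this takes an argument when the infinitesimal growth rate has maximum exactly zero.

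\bigskip
\noindent{\bf Volume and test functions. } Our tools are classical. The identity \eqref{eq:polar} is the Jacobian formula for a projective action, familiar since \cite{Fur}. It is combined with Jensen's inequality in \cite{LSSW}, and the special role of the order $p=-d$ appears in \cite{BS}. That a flow on a compact manifold cannot contract everywhere is noted in \cite[Remarks 2C]{ER}. The squared parabola is a standard barrier for principal eigenvalues; see \cite{BNV}. Lemma~\ref{lem:arches} is an instance of the principle that a large potential confines an eigenvalue problem to the set where the potential vanishes; see \cite{AL,GGP}. Comparison functions are used in \cite{Bax} to find the growth of moment Lyapunov exponents, in particular for \eqref{eq:pitchfork}.

\section{Preliminaries}\label{sec:prelim}

Let $M$ be a connected Riemannian manifold of dimension $d\ge1$ without boundary. Consider
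\begin{equation}\label{eq:sde}
\rmd X_t=f_0(X_t)\,\rmd t+\sum_{j=1}^m f_j(X_t)\circ\rmd W^j_t\,,
\end{equation}
with smooth vector fields $f_j$, generator $G$ and flow $\varphi^t$. For a unit vector $Y_0\in T_{X_0}M$ put $Y_t=\rmD\varphi^t(X_0)Y_0$, and let $s_t$ be the line spanned by $Y_t$. The \emph{projective process} $Z_t=(X_t,s_t)$ lives on the projective bundle $PM$, and $\P_z,\E_z$ refer to the initial condition $Z_0=z$. We represent lines by unit vectors when convenient.

Throughout, $\langle s,\rmD f_j(x)s\rangle\equiv0$ for $j\ge1$. The FTLE are then
\begin{equation}\label{eq:ftle}
\lambda_t=\frac1t\log\|Y_t\|=\frac1t\int_0^tQ(Z_u)\,\rmd u\,,\qquad Q(x,s)=\langle s,\rmD f_0(x)s\rangle\,,\qquad t>0\,.
\end{equation}

\begin{ass}\label{ass:Lambda}
For each $p\in\R$, the \emph{moment Lyapunov exponent}
\[
\Lambda(p)=\lim_{t\to\infty}\frac1t\log\E_z\|Y_t\|^p
\]
exists in $\R$ and does not depend on $z\in PM$.
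\end{ass}

The rate function is $\Ic(r)=\sup_p\,(rp-\Lambda(p))$, so that
\[
\Ic(0)=-\inf_{p\in\R}\Lambda(p)\,.
\]
The next condition enters only in part (b) of the main theorem.

\begin{ass}\label{ass:atoms}
For all $z\in PM$ and $t>0$, the law of $\lambda_t$ under $\P_z$ has no atoms.
\end{ass}

\subsection{The compact case}

If $M$ is compact, then almost surely each $\varphi^t$ is a smooth diffeomorphism of $M$ \cite[Section 4.8]{Kun}. Moreover, decay of moments is uniform in the initial condition: along integers $n\to\infty$,
\begin{equation}\label{eq:uniform}
\Lambda(p)<0\quad\Longrightarrow\quad\sup_{z\in PM}\E_z\|Y_n\|^p\to0\,.
\end{equation}
This is part of the usual description of $e^{\Lambda(p)}$ as a spectral radius \cite{AK,BS}. For completeness, Appendix~\ref{app} derives it in a few lines from Assumption~\ref{ass:Lambda}.

\subsection{The noncompact case}

Here $M=\R^d$, and $f_1,\dots,f_m$ are the columns of a constant matrix $\sigma$.

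\begin{ass}\label{ass:noncompact}\
\begin{itemize}
\item[(a)] \emph{Path controllability.} For all $z\in PM$ and $T>0$, every nonempty open subset of $\{\gamma\in C([0,T],PM):\gamma(0)=z\}$ contains $(Z_t)_{t\le T}$ with positive $\P_z$-probability.
\item[(b)] \emph{Lyapunov function.} There is a smooth $V:\R^d\to\R$ such that, as $|x|\to\infty$,
\[
V\to\infty\,,\qquad|\sigma^T\nabla V|\to\infty\,,\qquad GV+\tfrac14|\sigma^T\nabla V|^2\to-\infty\,.
\]
\end{itemize}
\end{ass}

Part (a) is \cite[Assumption 2.2(b)]{BBBE}, and (b) is implied by \cite[Assumption 2.9(1)]{BBBE} with $\eta=\frac12$. After adding a constant we have $V\ge0$. Then $\Psi=e^{V/2}$ satisfies
\begin{equation}\label{eq:Psi}
\Psi\ge1\,,\qquad\frac{G\Psi}{\Psi}=\frac12\Bigl(GV+\frac14|\sigma^T\nabla V|^2\Bigr)\to-\infty\quad\text{as }|x|\to\infty\,.
\end{equation}
In particular, solutions do not explode.

\section{Random bifurcations via volume and test functions}

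\subsubsection*{Settings}

Let the vector fields depend smoothly on a parameter $\alpha$ in an open interval $I$. We suppose that Assumption~\ref{ass:Lambda} holds for all $\alpha$, and that we are in one of the following cases.
\begin{itemize}
\item[(1)] $M$ is compact, and $\langle s,\rmD f^\alpha_j(x)s\rangle\equiv0$ for all $j\ge1$ and all $\alpha$.
\item[(2)] $M=\R^d$, the noise is additive, and Assumption~\ref{ass:noncompact} holds for all $\alpha$.
\end{itemize}
These include settings (1) and (2) of \cite[Section 3]{BBBE}. The further hypotheses made there, such as H\"ormander's condition and growth bounds on $\rmD f_0$, guarantee Assumption~\ref{ass:Lambda}, without which $\Ic_\alpha$ is not defined. We make no other use of them.

\subsection{FTLE transitions and the rate function}

\begin{defn}[{\cite[Definition 3.2]{BBBE}}]\label{def:transition}
An \emph{FTLE transition} occurs at $\alpha_0$ if, for some $\epsilon>0$ with $(\alpha_0-\epsilon,\alpha_0+\epsilon)\subset I$, the following hold.
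\begin{itemize}
\item[(a)] If $\alpha\in(\alpha_0-\epsilon,\alpha_0)$, then $\P_z(\lambda^\alpha_t<0)=1$ for all $z\in PM$ and $t>0$.
\item[(b)] If $\alpha\in(\alpha_0,\alpha_0+\epsilon)$, then $\P_z(\lambda^\alpha_t>0)>0$ for some $z\in PM$ and $t>0$.
\end{itemize}
\end{defn}

\begin{thm}[{\cite[Theorem 3.3]{BBBE}}]\label{thm:main}
In setting (1) or (2), consider for $(\alpha_0-\epsilon,\alpha_0+\epsilon)\subset I$ the property
\begin{equation}\label{eq:jump}
\Ic_\alpha(0)=\infty\ \text{ for }\alpha\in(\alpha_0-\epsilon,\alpha_0)\,,\qquad
\Ic_\alpha(0)<\infty\ \text{ for }\alpha\in(\alpha_0,\alpha_0+\epsilon)\,.
\end{equation}
\begin{itemize}
\item[(a)] If an FTLE transition occurs at $\alpha_0$, then \eqref{eq:jump} holds with the $\epsilon$ of Definition~\ref{def:transition}.
\item[(b)] If \eqref{eq:jump} holds for some $\epsilon>0$ and Assumption~\ref{ass:atoms} is satisfied, then an FTLE transition occurs at $\alpha_0$.
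\end{itemize}
\end{thm}

We obtain this from a sharper statement about a single value of $\alpha$, which we omit from the notation.

\begin{prop}\label{prop:dichotomy}
In setting (1) or (2), the following are equivalent.
\begin{itemize}
\item[(i)] $\Ic(0)=\infty$.
\item[(ii)] $\P_z(\lambda_t<0)=1$ for all $z\in PM$ and $t>0$.
\item[(iii)] $M=\R$ and $f_0$ is strictly decreasing.
\end{itemize}
\end{prop}

\begin{rmk}\label{rmk:higher}
Path controllability cannot be relaxed in a coordinate-free way so as to reach transitions in $\R^d$ with $d\ge2$. To be precise, let $\mathcal C$ be a class of additive-noise equations on $\R^d$, $d\ge2$, that is closed under linear changes of variables. Suppose its members satisfy Assumptions~\ref{ass:Lambda} and~\ref{ass:atoms} and H\"ormander's condition on $PM$. Then Theorem~\ref{thm:main} holds for families in $\mathcal C$ only if none of them has an FTLE transition.

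Indeed, suppose one has a transition at $\alpha_0$. By H\"ormander's condition, $H=\rmD f_0^{\alpha_0}(x)$ is not a scalar matrix for some $x$. Choose $v$ with $v,Hv$ linearly independent, and change variables linearly so that $\langle v,Hv\rangle>0$. Now $Q^\alpha$ is positive somewhere for every $\alpha$ near $\alpha_0$. By \eqref{eq:ftle} at small times, the new family has no transition at $\alpha_0$. But $\Ic_\alpha$ has not changed. So (a) fails for the first family, or (b) fails for the second.
\end{rmk}

\subsection{Proofs}

\subsubsection*{Proof of Theorem~\ref{thm:main}}

Condition (a) of Definition~\ref{def:transition} is (ii) of Proposition~\ref{prop:dichotomy}, and so is equivalent to $\Ic_\alpha(0)=\infty$. Condition (b) contradicts (ii), and so implies $\Ic_\alpha(0)<\infty$. Conversely, if $\Ic_\alpha(0)<\infty$, then (ii) fails, that is, $\P_z(\lambda^\alpha_t\ge0)>0$ for some $z$ and $t$. Under Assumption~\ref{ass:atoms} this is condition (b). \qed

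\subsubsection*{Proof of Proposition~\ref{prop:dichotomy} in setting (1)}

Here (iii) is false, and we show that (i) and (ii) are false too. Let $T$ be an invertible linear map between $d$-dimensional Euclidean spaces, and let $\rmd s$ be the uniform probability measure on the unit sphere. Computing the volume of $\{v:\|Tv\|\le1\}$ in polar coordinates gives
\begin{equation}\label{eq:polar}
\int\|Ts\|^{-d}\,\rmd s=|\det T|^{-1}\,.
\end{equation}
Let $\rmd x$ be the normalized volume on $M$, so that $\int_M|\det\rmD\varphi^t(x)|\,\rmd x=1$. For $|p|\ge d$, both $u^{-p/d}$ and $u^{p/d}$ are convex functions of $u>0$. Two applications of Jensen's inequality give, almost surely,
\[
\int_M\int\|\rmD\varphi^t(x)s\|^p\,\rmd s\,\rmd x\ \ge\ \int_M|\det\rmD\varphi^t(x)|^{p/d}\,\rmd x\ \ge\ 1\,.
\]
Taking expectations, we find for each $t>0$ and $|p|\ge d$ a point $z$ with $\E_z\|Y_t\|^p\ge1$. For $p=d$ this rules out (ii). By \eqref{eq:uniform} it also gives $\Lambda(p)\ge0$ whenever $|p|\ge d$. For $|p|<d$ we have $\Lambda(p)\ge-d\max|Q|$ by \eqref{eq:ftle}. Hence $\Ic(0)\le d\max|Q|<\infty$. \qed

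\subsubsection*{Proof of Proposition~\ref{prop:dichotomy} in setting (2)}

First, $d=1$. Indeed,
\[
\dot s_t=\rmD f_0(X_t)s_t-Q(Z_t)s_t\,,
\]
so $s_t$ turns at speed at most $C=\max_{|x|\le1}\|\rmD f_0(x)\|$ as long as $|X_t|\le1$. Fix $T>0$ with $CT<1$. Consider the paths from $(0,s_0)$ for which $\max_{t\le T}|X_t|<1$ and the angle between the lines $s_0$ and $s_T$ exceeds $1$. They form an open set of probability zero. If $d\ge2$ this set is nonempty, contrary to Assumption~\ref{ass:noncompact}(a).

So $PM=\R$. Writing $f=f_0$ and $a=\frac12|\sigma|^2$, we have
\[
G=a\,\partial_x^2+f\,\partial_x\,,\qquad Q=f'\,,
\]
and $a>0$ by Assumption~\ref{ass:noncompact}(b). We need one lower and one upper bound.

\begin{lem}\label{lem:stay}
Let $J=(x_0-r,x_0+r)$ with $r>0$, and let $\tau$ be the exit time of $X$ from $J$. Then
\[
\P_{x_0}(\tau>t)\ge e^{-\kappa t}\quad\text{for all }t>0\,,\qquad\text{where }\kappa=\frac{B^2}{2ar^2}\,,\quad B=3a+r\sup_J|f|\,.
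\]
Consequently $\Lambda(p)\ge-\kappa$ whenever $pQ\ge0$ on $J$.
\end{lem}

\begin{proof}
Put $u(x)=r^2-(x-x_0)^2$. On $J$,
\[
(G+\kappa)u^2=8ar^2-\bigl(12a+4(x-x_0)f\bigr)u+\kappa u^2\ \ge\ 8ar^2-4Bu+\kappa u^2=\frac{(4ar^2-Bu)^2}{2ar^2}\ \ge\ 0\,.
\]
Since $u$ vanishes on $\partial J$, It\^o's formula gives
\[
r^4\le\E_{x_0}\bigl[e^{\kappa(t\wedge\tau)}u(X_{t\wedge\tau})^2\bigr]\le r^4e^{\kappa t}\,\P_{x_0}(\tau>t)\,.
\]
If $pQ\ge0$ on $J$, then $\|Y_t\|^p\ge1$ on $\{\tau>t\}$, which proves the last claim.
\end{proof}

\begin{lem}\label{lem:arches}
If $Q\le0$ and $F=\{Q=0\}$ has empty interior, then $\Lambda(p)\to-\infty$ as $p\to+\infty$.
\end{lem}

\begin{proof}
Fix $c>0$. By \eqref{eq:Psi} there is a compact interval $J$, with distinct endpoints not in $F$, outside which $(G+c)\Psi<0$. We add a small function to $\Psi$ so that this inequality holds on $F\cap J$ as well.

Choose $K\ge1$ with $2aK>c+\max_J\bigl(|(G+c)\Psi|+|f|\bigr)$. Take a partition $x_0<\dots<x_n$ of $J$, of mesh at most $1/K$, by points not in $F$. Define a row of arches by
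\[
g_0(x)=K(x-x_{i-1})(x_i-x)\ \text{ on }[x_{i-1},x_i]\,,\qquad g_0=0\ \text{ outside }J\,.
\]
Mollify $g_0$ with a nonnegative kernel whose radius is less than the distance from $\{x_0,\dots,x_n\}$ to the closed set $F$. The resulting $g\in C_c^\infty(\R)$ satisfies
\[
0\le g\le1\,,\qquad|g'|\le1\,,\qquad g''=-2K\ \text{ on }F\cap J\,,\qquad g=0\ \text{ near }F\setminus J\,.
\]
Let $\psi=\Psi+g\ge1$. Then $(G+c)\psi<0$ on $F\cap J$ by the choice of $K$. The same holds on $F\setminus J$ and outside a bounded set, by the choice of $J$. Thus $\{(G+c)\psi\ge0\}$ is a compact subset of $\{Q<0\}$, and for all large $p$,
\[
(G+c+pQ)\psi\le0\quad\text{on }\R\,.
\]
By It\^o's formula, $e^{ct}\|Y_t\|^p\psi(X_t)$ is a nonnegative local supermartingale, hence a supermartingale. Therefore $\E_x\|Y_t\|^p\le e^{-ct}\psi(x)$, and $\Lambda(p)\le-c$.
\end{proof}

\emph{Suppose that $f$ is strictly decreasing.} Then $Q=f'\le0$ and $\{Q<0\}$ is dense, so Lemma~\ref{lem:arches} gives (i). Since $a>0$, the range of $X$ on $[0,t]$ is almost surely an interval of positive length. It therefore meets $\{Q<0\}$, and (ii) follows from \eqref{eq:ftle} and continuity.

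\emph{Suppose that $f$ is not strictly decreasing.} Then $Q\ge0$ on some bounded open interval. By Lemma~\ref{lem:stay}, $\P_{x_0}(\lambda_t\ge0)>0$ at its center $x_0$, so (ii) fails. By the same lemma, $\Lambda$ is bounded below on $[0,\infty)$.

To bound $\Lambda$ below on $(-\infty,0]$, it suffices likewise to find a point, and hence an interval, where $Q<0$. By Assumption~\ref{ass:noncompact}(b), $V'\to\pm\infty$ as $x\to\pm\infty$. So there are points $x_-<0<x_+$, as far out as we like, at which $V''\ge0$. Far enough out, $fV'\le GV<0$ at both of them. Hence $f(x_-)>0>f(x_+)$, and $Q=f'<0$ somewhere in between. Thus $\inf\Lambda>-\infty$, and (i) fails. \qed

\section{Two worked examples}

We return briefly to the two models of \cite[Section 4]{BBBE}.

\subsection{The pitchfork}

The drift in \eqref{eq:pitchfork} is strictly decreasing if and only if $\alpha\le0$. So $\Ic_\alpha(0)=\infty$ exactly for $\alpha\le0$, the critical value included. For $\alpha>0$, apply Lemma~\ref{lem:stay} with $x_0=0$ and $r^2=\alpha/3$ to bound $\Lambda(p)$ for $p\ge0$. For $p\le0$ we have $\Lambda(p)\ge0$, since $\Lambda$ is convex, $\Lambda(0)=0$, and $\Lambda'(0)$ is the negative asymptotic exponent \cite{CF,Bax}. This gives the crude but explicit estimate
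\[
\Ic_\alpha(0)\le\frac{3}{\alpha\sigma^2}\Bigl(\frac{3\sigma^2}{2}+\frac{2\alpha^2}{9}\Bigr)^2\,.
\]

\subsection{The linear shear model}

The second model is a linear equation in the plane, with parameters $\alpha,b,\sigma>0$. It is not the linearization of a flow on a compact manifold, so the volume argument does not apply to it. Its angle and growth rate are
\[
\rmd\phi_t=b\cos^2\phi_t\,\rmd t-\sigma\,\rmd W_t\,,\qquad Q(\phi)=-\alpha+\tfrac b2\sin2\phi\,.
\]
For $b<2\alpha$ we have $\max Q<0$, hence $\Ic(0)=\infty$. For $b>2\alpha$ the function $Q$ takes both signs. The proof of Lemma~\ref{lem:stay} does not use the relation $Q=f'$, so it applies to $\phi_t$ and gives $\Ic(0)<\infty$.

\section{Outlook}

For additive noise in dimension $d\ge2$, the sign of the FTLE at short times depends on the norm, while $\Ic(0)$ does not. In view of Remark~\ref{rmk:higher}, a higher-dimensional form of Theorem~\ref{thm:main} should either concern systems that come with a preferred norm, such as gradient systems, or define the transition through the FTLE at large times only.

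\appendix
\section{Appendix: proof of \eqref{eq:uniform}}\label{app}

Choose $c>0$ with $\Lambda(p)<-c$, and set $S\psi(z)=e^c\,\E_z[\|Y_1\|^p\psi(Z_1)]$. Since the flow is smooth and $Q$ is bounded, $S$ is a positive operator on $C(PM)$. The functions $S^n1(z)=e^{cn}\E_z\|Y_n\|^p$ tend to $0$ pointwise. By compactness there is $N$ with $\min_{1\le n\le N}S^n1\le1$ everywhere. The continuous function $h=\min_{0\le n<N}S^n1$ takes values in $(0,1]$ and satisfies
\[
Sh\le\min_{1\le n\le N}S^n1\le h\,.
\]
Hence $S^n1\le S^nh/\min h\le1/\min h$ for all $n$, that is, $\sup_z\E_z\|Y_n\|^p\le e^{-cn}/\min h$. \qed

\end{document}
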